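\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\res{\mathord{\upharpoonright}}
\newcommand\cf{\mathrm{cf}}
\newcommand\dom{\mathrm{dom}}

\begin{document}

\title{Infinite Cubes in Grids\footnote{Mathematics Subject Classification: Primary 03E05, Secondary 03E35, 03E50. Key Words and Phrases: $n$-grids, acceptable colorings, almost disjoint families, approachability.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{$n$-grid} is a set with $n$ equivalence relations in which classes of different relations have finite intersection. A coloring with $n$ colors is \emph{acceptable} if the $i$-th color occurs finitely often in each class of the $i$-th relation. De la Vega proved that an $n$-grid with no acceptable coloring contains every finite $n$-cube, and raised the question of infinite cubes. We characterize such grids by explicit subgrids and determine which cubes they must contain, up to a permutation of coordinates. In ZFC they contain $l^{n-1}\times\omega_{n-1}$ for all finite $l$, and consistently this is best possible. If $V=L$ they contain $l\times\omega\times\omega_1\times\cdots\times\omega_{n-3}\times\omega_{n-1}$, and a ZFC example shows that one can never do better. We also find exactly what follows from GCH alone, relative to a supercompact cardinal.
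\end{abstract}

\section{Introduction}

Fix a natural number $n\geq2$. As in \cite{sch18}, an \emph{$n$-indexed hyperspace} is a structure $\mathcal A=(A;E_i)_{i\in n}$ consisting of a set and $n$ equivalence relations on it. We write $[a]_i$ for the $E_i$-class of $a$. The hyperspace is an \emph{$n$-grid} \cite{sch12} if all the sets $[a]_i\cap[a]_j$ with $i\neq j$ are finite. A map $\chi:A\to n$ is an \emph{acceptable coloring} if all the sets $[a]_i\cap\chi^{-1}(i)$ are finite. An \emph{$n$-cube} is a product of $n$ nonempty sets, where $x\,E_i\,y$ means that $x_j=y_j$ for all $j\neq i$. Subsets always carry the induced relations, and an \emph{embedding} is an injection preserving each $E_i$ and its negation.

Our starting point is the following result from \cite{dlv}. Being \emph{twisted} is a condition on $\in$-chains of elementary submodels, whose definition we will not need.

\begin{theorem}\label{old} \emph{(de la Vega)} Let $\mathcal A$ be an $n$-grid.
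\begin{itemize}
\item[$(1)$] $\mathcal A$ has an acceptable coloring if and only if it is twisted.
\item[$(2)$] If it has none, then it embeds every finite $n$-cube.
\item[$(3)$] If it has none and $n=2$ then, after possibly exchanging $E_0$ and $E_1$, it embeds $l\times\omega_1$ for every finite $l$.
\end{itemize}
\end{theorem}

Schmerl \cite{sch18} carried $(1)$ and $(2)$ over to indexed hyperspaces. He also strengthened $(2)$, replacing the finite cubes by the countable halfcube $\{x\in\omega^n:x_0<\cdots<x_{n-1}\}$. The question of infinite cubes is raised at the end of \cite{dlv}, where only the case $n=2$ is treated.

In this note we answer that question for all $n$. We first replace $(1)$ by a characterization through forbidden substructures (Definition \ref{tower} and Theorem \ref{char}). Now call a cube \emph{obligatory} if every $n$-grid without an acceptable coloring embeds it, after a suitable permutation of the relations. For $n\geq3$ and $1\leq l<\omega$, we show that the following cubes are obligatory:
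\[
\begin{array}{ll}
l^{n-1}\times\omega_{n-1}&\mbox{in ZFC,}\\[2pt]
l\times l\times\prod_{t<n-3}\omega_t\times\omega_{n-1}&\mbox{under GCH,}\\[2pt]
l\times\prod_{t<n-2}\omega_t\times\omega_{n-1}&\mbox{under GCH and approachability.}
\end{array}
\]
Each line is optimal for its hypothesis, the second one relative to a supercompact cardinal, and ZFC proves that no obligatory cube goes beyond the third line (Theorem \ref{main}). The characterization and the embedding theorems are proved for arbitrary indexed hyperspaces.

Several ingredients come from the theory of graphs and set systems. For $n=2$ our forbidden substructures are essentially the ladders which Bowler, Carmesin, Komj\'ath and Reiher \cite{bckr} use to characterize the coloring number. Lemma \ref{compact} adapts the proof of Shelah's singular compactness theorem \cite{she,hod}. The use of GCH, with the loss of one cardinal when no square-like principle is available, is familiar from the study of almost disjoint families \cite{eh,hjs1}. The forcing constructions behind our negative results are due to Baumgartner \cite{bau} and to Hajnal, Juh\'asz and Shelah \cite{hjs2}.

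\section{Towers}

Throughout this section $\mathcal A=(A;E_i)_{i\in n}$ is an $n$-indexed hyperspace. For $I\subseteq n$, we say that $X\subseteq A$ is \emph{$I$-colorable} if there is $\chi:X\to I$ such that $[a]_i\cap\chi^{-1}(i)$ is finite for all $a\in X$ and $i\in I$. The obstructions to colorability are defined by recursion.

\begin{definition}\label{tower}
Let $J_0,J_1,\dots$ be subsets of $n$. A {\rm $(J_0)$-tower} is a countably infinite $X\subseteq A$ such that for distinct $x,y\in X$ we have $x\,E_i\,y$ if and only if $i\in J_0$.

For $t\geq1$, a set $X\subseteq A$ is a {\rm $(J_0,\dots,J_t)$-tower} if there are a regular uncountable cardinal $\kappa$, a stationary $S\subseteq\kappa$, a partition $X=\bigcup_{\alpha\in S}X_\alpha$ and maps $h_i:X\to\kappa$ for $i\in J_t$, such that:
\begin{itemize}
\item[$i)$] each $X_\alpha$ is a $(J_0,\dots,J_{t-1})$-tower of size less than $\kappa$,
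\item[$ii)$] if $i\notin J_t$, then no $E_i$-class meets two of the $X_\alpha$'s,
\item[$iii)$] if $i\in J_t$, then $h_i[X_\alpha]\subseteq\alpha$ for all $\alpha\in S$, and $h_i(x)=h_i(y)$ if and only if $x\,E_i\,y$.
\end{itemize}
\end{definition}

The sequence $(J_0,\dots,J_t)$ is the \emph{type} of the tower and $t+1$ is its \emph{height}. The tower \emph{covers} $I$ if $I\subseteq J_0\cup\cdots\cup J_t$. By induction, $|X|=\kappa\geq\aleph_t$ in the second clause.

\begin{lemma}\label{easy}
A tower which covers $I$ is not $I$-colorable.
\end{lemma}

\begin{proof}
We may assume $I=J_0\cup\cdots\cup J_t$, and we use induction on $t$. The case $t=0$ is the pigeonhole principle. Let $t\geq1$ and suppose that $\chi$ witnesses $I$-colorability. By the inductive hypothesis, each $X_\alpha$ has a point $x_\alpha$ with $\chi(x_\alpha)\in J_t$. By Fodor's lemma, stationarily many of these points have the same color $i$ and the same value of $h_i$. This is a contradiction.
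\end{proof}

For the converse we need to know that a smallest non-colorable set has regular size. Suppose that $e$ assigns a nonempty finite set $e(x)$ to each element $x$ of a set $X$. A \emph{selector} for $Y\subseteq X$ is a finite-to-one function $f$ on $Y$ with $f(x)\in e(x)$ for all $x\in Y$.

\begin{lemma}\label{compact}
Suppose that $e$ is finite-to-one, that $X$ has no selector, and that every subset of $X$ of smaller cardinality has one. Then $|X|$ is regular and uncountable.
\end{lemma}

\begin{proof}
Let $V=\bigcup_{x\in X}e(x)$. If $X$ were countable, we could order $V$ in type at most $\omega$, and $x\mapsto\max e(x)$ would be a selector. So suppose that $\lambda=|X|=|V|$ is singular.

For $U\subseteq V$ put $X[U]=\{x:e(x)\subseteq U\}$, a set of size at most $|U|+\aleph_0$. For $U\subseteq W\subseteq V$, write $U\leq W$ if $X[W]\setminus X[U]$ has a selector with values in $W\setminus U$. Given a selector $f$ for $X[W]$, say that $U\subseteq W$ is \emph{$f$-closed} if $f(x)\in U$ implies $e(x)\subseteq U$. In that case a restriction of $f$ witnesses $U\leq W'$ whenever $U\subseteq W'\subseteq W$.

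Call $U$ \emph{pure} if $U\leq W$ whenever $U\subseteq W\subseteq V$ and $|W|=|U|$. Every subset of $V$ of infinite size $\mu<\lambda$ is contained in a pure set of size $\mu$. Otherwise there is a continuous increasing chain $\langle U_\alpha:\alpha<\mu^+\rangle$ of sets of size $\mu$ with $U_\alpha\not\leq U_{\alpha+1}$ for all $\alpha$. Since $\mu^+<\lambda$, there is a selector $f$ for $X[\bigcup_\alpha U_\alpha]$. As $f$ is finite-to-one, club many $U_\alpha$ are $f$-closed, which is impossible.

Fix a continuous increasing sequence of cardinals $\langle\lambda_\xi:\xi<\cf(\lambda)\rangle$ converging to $\lambda$, with $\lambda_0\geq\cf(\lambda)$. By recursion on $m\in\omega$ we choose, for all $\xi<\cf(\lambda)$, a pure set $U^m_\xi=\{u^m_\xi(\gamma):\gamma<\lambda_\xi\}$ of size $\lambda_\xi$ and a selector $f^m_\xi$ for $X[U^m_\xi]$. For $m=0$ we only ask that the sets cover $V$. Then we take $U^{m+1}_\xi$ so that:
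\begin{itemize}
\item[$a)$] $u^m_\eta(\gamma)\in U^{m+1}_\xi$ for all $\eta<\cf(\lambda)$ and $\gamma<\min(\lambda_\xi,\lambda_\eta)$,
\item[$b)$] $e(x)\subseteq U^{m+1}_\xi$ whenever $f^m_{\xi+1}(x)\in U^m_\xi$.
\end{itemize}
These conditions involve only $\lambda_\xi$ elements, and $a)$ gives $U^m_\xi\subseteq U^{m+1}_\xi$. By purity we can extend $f^m_\xi$ to a selector $f^{m+1}_\xi$ which sends the new points outside $U^m_\xi$.

Let $U_\xi=\bigcup_mU^m_\xi$. Then $f_\xi=\bigcup_mf^m_\xi$ is a selector for $X[U_\xi]$. By $a)$ the $U_\xi$'s form a continuous increasing chain, and its union is $V$. By $b)$ the set $U_\xi$ is $f_{\xi+1}$-closed, so $U_\xi\leq U_{\xi+1}$. The witnesses for these relations, together with $f_0$, have disjoint ranges, and their domains partition $X$. Their union is a selector for $X$, a contradiction.
\end{proof}

\begin{lemma}\label{find}
If $\emptyset\neq I\subseteq n$, then every subset of $A$ which is not $I$-colorable contains a tower of height at most $|I|$ which covers $I$.
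\end{lemma}

\begin{proof}
We use induction on $|I|$. Inside the given set, take a set $X$ which is not $I$-colorable and has the least possible size $\kappa$. Let $e(x)=\{(i,[x]_i):i\in I\}$, so that being $I$-colorable is the same as having a selector. If $e$ is constant on an infinite subset of $X$, Ramsey's theorem gives a $(J_0)$-tower with $I\subseteq J_0$. This always happens when $|I|=1$. We may therefore assume that $e$ is finite-to-one on $X$, and then $\kappa$ is regular and uncountable by Lemma \ref{compact}.

For each $i\in n$ choose $h_i:X\to\kappa$ whose nonempty fibers are the $E_i$-classes of $X$, and let $r(x)=\max_{i\in I}h_i(x)$. For each $\alpha<\kappa$, fewer than $\kappa$ points satisfy $r(x)<\alpha$. Hence
\[
C=\{\alpha<\kappa:\mbox{for all }x\in X\mbox{ and }i\in n,\ r(x)<\alpha\mbox{ implies }h_i(x)<\alpha\}
\]
is a club containing $0$. For $\alpha<\beta$ in $C$ and $J\subseteq n$ let
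\[
Y(\alpha,\beta,J)=\bigl\{x\in X:\alpha\leq r(x)<\beta\mbox{ and }\{i\in n:h_i(x)<\alpha\}=J\bigr\}.
\]
These sets have size less than $\kappa$, so they are $I$-colorable. Let $S$ be the set of $\alpha\in C$ for which some $Y(\alpha,\beta,J)$ is not $(I\setminus J)$-colorable. Note that $0\notin S$.

We claim that $S$ is stationary. If not, take a club $D\subseteq C\setminus S$ containing $0$. The sets $Y(\alpha,\beta,J)$, with $\alpha<\beta$ consecutive in $D$, partition $X$. Color each of them acceptably with colors from $I\setminus J$. A point $x\in Y(\alpha,\beta,J)$ of color $i$ satisfies $\alpha\leq h_i(x)<\beta$. So the points of color $i$ in a given $E_i$-class come from at most $2^n$ pieces, and there are finitely many of them. This contradicts the choice of $X$.

For $\alpha\in S$ fix witnesses $\beta_\alpha$ and $J^\alpha$. The set $Y(\alpha,\beta_\alpha,J^\alpha)$ is $I$-colorable, so $I\setminus J^\alpha\neq I$. It is also nonempty, and its points satisfy $r(x)\geq\alpha$, so $I\setminus J^\alpha\neq\emptyset$. By the inductive hypothesis it contains a tower $X_\alpha$ of height less than $|I|$ covering $I\setminus J^\alpha$.

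Shrink $S$ to a stationary set on which $J^\alpha$ has a constant value $J$, the type of $X_\alpha$ has a constant value $(J_0,\dots,J_{t-1})$, and $\beta_\alpha\leq\alpha'$ whenever $\alpha<\alpha'$. The intervals $[\alpha,\beta_\alpha)$ are now disjoint. The function $r$ maps $X_\alpha$ into $[\alpha,\beta_\alpha)$, and so does $h_i$ for $i\notin J$, because $\beta_\alpha\in C$. For $i\in J$ we have $h_i[X_\alpha]\subseteq\alpha$. Thus $\bigcup_{\alpha\in S}X_\alpha$ is a $(J_0,\dots,J_{t-1},J)$-tower, and it covers $I$.
\end{proof}

Putting the lemmas together gives the characterization.

\begin{theorem}\label{char}
For an $n$-indexed hyperspace $\mathcal A$ the following are equivalent:
\begin{itemize}
\item[$1)$] $\mathcal A$ has no acceptable coloring.
\item[$2)$] $\mathcal A$ contains a tower of height at most $n$ which covers $n$.
\end{itemize}
If $\mathcal A$ is an $n$-grid, any such tower has type $(\{\pi(0)\},\dots,\{\pi(n-1)\})$ for some permutation $\pi$ of $n$.
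\end{theorem}

\begin{proof}
The equivalence follows from Lemmas \ref{easy} and \ref{find}. A $(J_0,\dots,J_t)$-tower has infinitely many points which are $E_i$-equivalent for all $i\in J_t$ at once. This is clear for $t=0$, and otherwise we pick a point in each $X_\alpha$ and apply Fodor's lemma. So in a grid every entry of the type has at most one element, and the last assertion follows.
\end{proof}

\section{Embedding infinite cubes into $n$-grids}

Given $\vec J=(J_0,\dots,J_{d-1})$, we make a product of $d$ sets into an $n$-indexed hyperspace by letting
\[
x\,E_i\,y\quad\mbox{if and only if}\quad x_t=y_t\mbox{ for all }t<d\mbox{ with }i\notin J_t.
\]
We call it a \emph{$\vec J$-cube}. It is the $\vec S$-cube of \cite{sch18} for $S_i=\{t:i\in J_t\}$. When we embed a subset of a product into a $\vec J$-tower, this is the structure we mean. For the types which Theorem \ref{char} produces in grids, it is the usual $n$-cube with its relations permuted.

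For a tower as in the second clause of Definition \ref{tower}, write $h(x)=\langle h_i(x):i\in J_t\rangle$. All our embeddings are assembled as follows.

\begin{remark}\label{stack}
Let $Q$ be a subset of a $(J_0,\dots,J_{t-1})$-cube and let $\varphi_\alpha:Q\to X_\alpha$ be embeddings, for $\alpha\in S$. Let $B\subseteq Q\times\omega_t$ and $\alpha^*\in S$, and let $\alpha_\xi\in S$, for $\xi<\omega_t$, be distinct. Suppose that
\[
h(\varphi_{\alpha_\xi}(x))=h(\varphi_{\alpha^*}(x))\quad\mbox{for all }(x,\xi)\in B.
\]
Then $(x,\xi)\mapsto\varphi_{\alpha_\xi}(x)$ is an embedding of $B$ into $X$.
\end{remark}

Indeed, this map is injective because the $X_\alpha$'s are disjoint. For $i\notin J_t$, condition $ii)$ shows that the images of $(x,\xi)$ and $(y,\eta)$ are $E_i$-related exactly when $\xi=\eta$ and $x\,E_i\,y$. For $i\in J_t$, condition $iii)$ shows that they are related exactly when $\varphi_{\alpha^*}(x)\,E_i\,\varphi_{\alpha^*}(y)$, that is, when $x\,E_i\,y$.

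We begin with what can be done in ZFC. Say that $B\subseteq\omega_0\times\cdots\times\omega_{d-1}$ is \emph{thin} if $\{x\res t:x\in B,\ x_t=\xi\}$ is finite whenever $0<t<d$ and $\xi<\omega_t$. The cubes $l^{d-1}\times\omega_{d-1}$ with $l$ finite are thin, and so is the halfcube.

\begin{theorem}\label{thin}
Every thin subset of $\omega_0\times\cdots\times\omega_{d-1}$ embeds into every tower of height $d$. In particular, $l^{n-1}\times\omega_{n-1}$ is obligatory for $1\leq l<\omega$.
\end{theorem}

\begin{proof}
The case $d=1$ is trivial. Let $d=t+1>1$, let $X=\bigcup_{\alpha\in S}X_\alpha$ be the tower, with $\kappa=|X|$, and let $B$ be thin. The set $Q=\{x\res t:x\in B\}$ is thin, so by induction there are embeddings $\varphi_\alpha:Q\to X_\alpha$. Put $g_\alpha=h\circ\varphi_\alpha$.

There is an $\alpha^*\in S$ such that, for every finite $F\subseteq Q$, there are $\kappa$ many $\beta\in S$ with $g_\beta\res F=g_{\alpha^*}\res F$. Otherwise choose a counterexample $F_\alpha$ for each $\alpha\in S$. Since $|Q|\leq\aleph_{t-1}<\kappa$, we have $F_\alpha=F$ for stationarily many $\alpha$. Now $g_\alpha\res F$ is given by finitely many ordinals below $\alpha$, so by Fodor's lemma it is constant on a stationary set of these $\alpha$'s. This contradicts the choice of the $F_\alpha$'s.

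Each set $B_\xi=\{x:(x,\xi)\in B\}$ is finite, and $\aleph_t\leq\kappa$. So we can recursively choose distinct $\alpha_\xi\in S$, for $\xi<\omega_t$, with $g_{\alpha_\xi}\res B_\xi=g_{\alpha^*}\res B_\xi$. Remark \ref{stack} gives the embedding. The last assertion follows by Theorem \ref{char}.
\end{proof}

To get several infinite sides we must apply Fodor's lemma to infinite objects, and this needs further hypotheses. We use the Singular Cardinal Hypothesis, SCH, through the following consequence \cite[Theorem 5.22]{jech}: if $\theta$ is infinite and $\mu>2^\theta$, then $\mu^\theta=\mu$ when $\cf(\mu)>\theta$, and $\mu^\theta=\mu^+$ otherwise.

By AP we mean Shelah's approachability property at every singular $\lambda$. It says that there is a sequence $\langle a_\delta:\delta<\lambda^+\rangle$ such that club many $\alpha<\lambda^+$ have a cofinal subset $c$ of order type $\cf(\alpha)$ with
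\[
\{c\cap\gamma:\gamma<\alpha\}\subseteq\{a_\delta:\delta<\alpha\}.
\]
This follows from $\square_\lambda$, so GCH and AP both hold in $L$ (see \cite{eis}).

For the rest of the section fix a tower $X$ of type $(J_0,\dots,J_{d-1})$ and nonzero cardinals $\theta_0,\dots,\theta_{d-2}$ with $2^{\theta_t}\leq\aleph_t$ for all $t<d-1$. For finite $\theta$ we read $\theta^+$ as $\theta+1$. We assume at least one of the following:
\begin{itemize}
\item[(H1)] $|X|<\aleph_\omega$.
\item[(H2)] SCH holds, and $\theta_t^+<\aleph_t$ for all $t<d-1$.
\item[(H3)] SCH and AP hold.
\end{itemize}

A \emph{model} will be an elementary submodel of $(H(\Theta),\in,\lhd)$, where $\Theta$ is a sufficiently large regular cardinal and $\lhd$ is a well order. For regular uncountable $\kappa\leq|X|$, a \emph{$\kappa$-chain} is a continuous increasing sequence $\langle N_\alpha:\alpha<\kappa\rangle$ of models of size less than $\kappa$ such that $\kappa\in N_0$, $\alpha\subseteq N_\alpha\cap\kappa\in\kappa$ and $\langle N_\beta:\beta\leq\alpha\rangle\in N_{\alpha+1}$. Such chains exist by the usual L\"owenheim--Skolem argument.

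\begin{definition}
A model $M$ is {\rm $(\nu,\theta)$-good} if for every $u:\nu\to M$ there is $Z\in[\nu]^\nu$ such that all functions from $\theta$ into $u[Z]$ belong to $M$. It is {\rm $t$-good} if it is $(\nu,\theta_t)$-good for some infinite regular $\nu$ with $\theta_t<\nu\leq\aleph_t$.
\end{definition}

\begin{lemma}\label{good}
Let $t<d-1$ and let $\langle N_\alpha:\alpha<\kappa\rangle$ be a $\kappa$-chain with $\aleph_t<\kappa\leq|X|$. Then $N_\alpha$ is $t$-good for club many $\alpha$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_t$. If $\theta$ is finite, every model is $(\omega,\theta)$-good. Assume then that $\theta$ is infinite. Note that $2^\theta<\kappa$, and that $\theta$ belongs to every model since $\theta<\aleph_\omega$. Let $\alpha<\kappa$ be a limit ordinal. Elements of $N_\alpha$ of size less than $\kappa$ are subsets of $N_\alpha$, so
\begin{equation}\tag{$*$}
\mbox{if }P\in N_\alpha\mbox{ and }|P|^\theta<\kappa,\mbox{ then }{}^\theta P\subseteq N_\alpha.
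\end{equation}

Suppose first that $\mu^\theta<\kappa$ for all $\mu<\kappa$. Under (H1) this is always so, by Hausdorff's formula. Then $(*)$ applies to $P=N_\beta$ for each $\beta<\alpha$. If $\cf(\alpha)>\theta$, every function from $\theta$ into $N_\alpha$ has its range in some such $N_\beta$. If $\cf(\alpha)\leq\theta$, every $u:\theta^+\to N_\alpha$ sends $\theta^+$ many ordinals into a single such $N_\beta$. Either way $N_\alpha$ is $(\theta^+,\theta)$-good.

In the remaining case, SCH gives $\kappa=\lambda^+$, where $\cf(\lambda)\leq\theta<\lambda$ and $\mu^\theta<\lambda$ for all $\mu<\lambda$. In particular $\lambda\geq\aleph_\omega$, and $\lambda+1\subseteq N_0$. Let $e_\beta$ be the $\lhd$-least map of $\lambda$ onto $N_\beta$. Take a regular $\nu$ with $\theta<\nu\leq\aleph_t$, and let $u:\nu\to N_\alpha$.

If $\cf(\alpha)\neq\nu$, then $u$ sends $\nu$ many ordinals into a single $N_\beta$ with $\beta<\alpha$. Since $\cf(\lambda)<\nu$, it sends $\nu$ many of them into $e_\beta[\mu]$ for some $\mu<\lambda$, and $(*)$ applies to this set. So $N_\alpha$ is $(\nu,\theta)$-good. Under (H2) this finishes the proof, since we can use whichever of $\theta^+$ and $\theta^{++}$ differs from $\cf(\alpha)$.

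Finally, assume (H3) and $\cf(\alpha)=\nu$. There is an approachability sequence for $\lambda$ in $N_0$. Restricting $\alpha$ to a club, we get a cofinal $c\subseteq\alpha$ of order type $\nu$ with $c\cap\gamma\in N_\alpha$ for all $\gamma<\alpha$. Since $\cf(\lambda)<\nu$, there are $\mu<\lambda$ and $Z\in[\nu]^\nu$ with $u[Z]\subseteq\bigcup_{\beta\in c}e_\beta[\mu]$. Since $\theta<\cf(\alpha)$, every function from $\theta$ into $u[Z]$ has its range in
\[
P_\gamma=\bigcup\{e_\beta[\mu]:\beta\in c\cap\gamma\}
\]
for some $\gamma<\alpha$. This set has size less than $\lambda$. It belongs to $N_\alpha$, being definable from $\mu$, $c\cap\gamma$ and $\langle N_\beta:\beta\leq\gamma\rangle$. So $(*)$ applies once more.
\end{proof}

\begin{theorem}\label{big}
Let $X$ be a tower of height $d$, and let $\theta_t$ be nonzero cardinals with $2^{\theta_t}\leq\aleph_t$ for $t<d-1$. If one of {\rm (H1)--(H3)} holds, then $\theta_0\times\cdots\times\theta_{d-2}\times\omega_{d-1}$ embeds into $X$.
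\end{theorem}

\begin{proof}
Let $Q_t=\prod_{s<t}\theta_s$, so that $Q_0$ is a single point. We prove the following for all $t<d$.

\medskip
\emph{$\mathbf{P(t)}$: Let $Y\subseteq X$ be a $(J_0,\dots,J_t)$-tower. Let $M_1,\dots,M_r$ be finitely many models, each $s$-good for all $s<t$, and let $g_j:Y\to M_j$ be arbitrary maps. Then there is an embedding $\psi:Q_t\times\omega_t\to Y$ such that $g_j\circ\psi(\cdot,\xi)\in M_j$ for all $j$ and all $\xi<\omega_t$.}
\medskip

The theorem is $P(d-1)$ with $r=0$. For $P(0)$, any injective enumeration of $Y$ works.

Assume $P(t)$, where $t+1<d$. Let $Y=\bigcup_{\alpha\in S}Y_\alpha$ and the pairs $(M_j,g_j)$ be as in $P(t+1)$, and let $h$ be the map associated with $Y$. Then $\kappa=|Y|>\aleph_t$. Take a $\kappa$-chain $\langle N_\alpha:\alpha<\kappa\rangle$. By Lemma \ref{good} we may assume that every $\alpha\in S$ is a limit ordinal and that $N_\alpha$ is $s$-good for all $s\leq t$.

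Fix $\alpha\in S$ for the moment. We add to our list the model $M_0=N_\alpha$ and the map $g_0=h\res Y_\alpha$. The values of $g_0$ are finite tuples of ordinals below $\alpha$, so they lie in $M_0$. Applying $P(t)$ to $Y_\alpha$, we get an embedding $\psi:Q_t\times\omega_t\to Y_\alpha$ such that
\[
u_j(\xi):=g_j\circ\psi(\cdot,\xi)\in M_j\quad\mbox{for }0\leq j\leq r\mbox{ and }\xi<\omega_t.
\]
Let $\nu_j$ witness that $M_j$ is $t$-good. Starting from $\omega_t$, we shrink once for each $j$, taking the indices in non-increasing order of $\nu_j$. At the step for $j$ we pass to a subset $Z_j$ of size $\nu_j$ such that all functions from $\theta_t$ into $u_j[Z_j]$ belong to $M_j$. The final set $Z$ has size $\min_j\nu_j>\theta_t$, so there is an injection $z:\theta_t\to Z$. Define an embedding $\varphi_\alpha:Q_{t+1}\to Y_\alpha$ by $\varphi_\alpha(x,\xi)=\psi(x,z(\xi))$. Since $g_j\circ\varphi_\alpha$ is definable from $u_j\circ z\in M_j$, we have
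\[
h\circ\varphi_\alpha\in N_\alpha\quad\mbox{and}\quad g_j\circ\varphi_\alpha\in M_j\ \mbox{ for }1\leq j\leq r.
\]

Now let $\alpha$ vary. By continuity and Fodor's lemma, there is a $\beta$ with $h\circ\varphi_\alpha\in N_\beta$ for stationarily many $\alpha$. As $|N_\beta|<\kappa$, the function $h\circ\varphi_\alpha$ is the same for $\kappa\geq\aleph_{t+1}$ many $\alpha$. Remark \ref{stack} combines $\aleph_{t+1}$ of these $\varphi_\alpha$'s into an embedding of $Q_{t+1}\times\omega_{t+1}$, and this embedding witnesses $P(t+1)$.
\end{proof}

\section{Grids that omit large cubes}

Our examples will be subsets of cubes. Two simple observations are used for all of them.

First, if $f$ embeds an $n$-cube into another one, then $f(x)_i$ depends only on $x_i$. This is because changing the $j$-th coordinate of $x$ changes only the $j$-th coordinate of $f(x)$. Hence, if $\kappa_0\times\cdots\times\kappa_{n-1}$ is obligatory, then every subset of an $n$-cube with no acceptable coloring contains a \emph{box} $B_0\times\cdots\times B_{n-1}$ whose sides have the sizes $\kappa_0,\dots,\kappa_{n-1}$ in some order.

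The second observation is the counting argument of Sierpi\'nski and Kuratowski \cite{kur}.

\begin{remark}\label{count}
Let $A$ be a subset of an $(m+1)$-cube, where $m\geq1$, and let $\mu$ be infinite. Suppose that the sections $A_b=\{x:(x,b)\in A\}$ all lie in one set of size $\mu$, and that for more than $\mu$ values of $b$ the section $A_b$ has no acceptable coloring with $m$ colors. Then $A$ has no acceptable coloring.
\end{remark}

Indeed, at most $\mu$ points could receive the last color, so one of those sections would avoid it. An infinite $1$-cube has no acceptable coloring, so we may apply the remark to one coordinate after another. It follows that for any choice of sets $F_s(y)\in[\omega_s]^{\aleph_s}$, the grid
\begin{equation}\tag{$**$}
\Bigl\{x\in\prod_{s<n}\omega_s:\ x_s\in F_s(x_{s+1},\dots,x_{n-1})\mbox{ for all }s<n-1\Bigr\}
\end{equation}
has no acceptable coloring.

From now on $K=\kappa_0\times\cdots\times\kappa_{n-1}$, where $1\leq\kappa_0\leq\cdots\leq\kappa_{n-1}$ are cardinals.

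\begin{lemma}\label{upper}
If $K$ is obligatory, then $\kappa_{n-1}\leq\aleph_{n-1}$ and $\kappa_t<\aleph_t$ for all $t<n-1$.
\end{lemma}

\begin{proof}
As $\omega_s$ is regular, there are sets $G_s(\xi)\in[\omega_s]^{\aleph_s}$, for $\xi<\omega_{s+1}$, whose pairwise intersections have size less than $\aleph_s$. Use $F_s(x_{s+1},\dots,x_{n-1})=G_s(x_{s+1})$ in $(**)$. A box in this grid has $|B_s|\leq\aleph_s$ for all $s$. Moreover, for $t<n-1$, either $|B_{t+1}|=1$ or $|B_t|<\aleph_t$. So at least $t+1$ of its sides are smaller than $\aleph_t$.
\end{proof}

\begin{lemma}\label{baum}
Every model of GCH has a cardinal-preserving forcing extension in which no $n$-cube with two infinite sides is obligatory.
\end{lemma}

\begin{proof}
Let $k=n-2$. By a theorem of Baumgartner \cite{bau}, there is such an extension with sets $G_\alpha\in[\omega_k]^{\aleph_k}$, for $\alpha<\omega_{k+1}$, whose pairwise intersections are finite. We recall the argument in the form needed here.

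Start with sets whose pairwise intersections are smaller than $\aleph_k$, and shrink them once for each $\nu=\aleph_{k-1},\dots,\aleph_0$, in that order. At stage $\nu$ the intersections have size at most $\nu$, and $\nu^{<\nu}=\nu$. A condition is a function $p$ with $\dom(p)\in[\omega_{k+1}]^{<\nu}$ and $p(\alpha)\in[G_\alpha]^{<\nu}$. It is extended by enlarging its domain and its values, without changing $p(\alpha)\cap p(\beta)$ for distinct $\alpha,\beta\in\dom(p)$. This forcing is ${<}\nu$-closed, so it preserves the cardinal arithmetic needed at later stages.

It is also $\nu^+$-cc. Given $\nu^+$ conditions, we may assume that their domains form a $\Delta$-system with root $R$, and that the unions of their values form a $\Delta$-system with root $R'$. The set
\[
W=R'\cup\bigcup\{G_\alpha\cap G_\beta:\alpha,\beta\in R,\ \alpha\neq\beta\}
\]
has size at most $\nu$. So two of the conditions satisfy $p(\alpha)\cap W=q(\alpha)\cap W$ for all $\alpha\in R$, and their coordinatewise union extends both. Thus cardinals are preserved. By density, the generic subsets of the $G_\alpha$'s are unbounded in $\omega_k$ and have pairwise intersections smaller than $\nu$.

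Work in the final model. For every $s\leq k$ there are $\aleph_{n-1}$ members of $[\omega_s]^{\aleph_s}$ with finite pairwise intersections. To pass from $s+1$ to $s$, keep the first $\omega_s$ elements of each set. Then $\aleph_{n-1}$ of the resulting sets have a common bound below $\omega_{s+1}$, and we transfer them to $\omega_s$ by a bijection.

We can therefore choose the sets in $(**)$ so that $F_s(y)\cap F_s(y')$ is finite for $y\neq y'$. In a box contained in this grid, $B_s$ is finite as soon as $|B_r|\geq2$ for some $r>s$. Hence at most one side is infinite.
\end{proof}

For the last example we use the following result, obtained in the proof of \cite[Theorem 1.3]{hjs2}. Assume GCH, and let $\varrho$ be an infinite regular cardinal below a supercompact cardinal. Then there is a ${<}\varrho$-closed forcing extension in which GCH holds together with
\begin{itemize}
\item[$(\dagger_\varrho)$] For $\lambda=\varrho^{+\varrho}$ there are a stationary $S\subseteq\lambda^+$ and sets $L_\alpha\in[\alpha]^{\varrho^+}$, for $\alpha\in S$, whose pairwise intersections have size less than $\varrho$.
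\end{itemize}

\begin{lemma}\label{hjs}
Let $1\leq t<n-1$ and $\varrho=\aleph_{t-1}$. If GCH and $(\dagger_\varrho)$ hold and $K$ is obligatory, then $\kappa_t<\aleph_{t-1}$.
\end{lemma}

\begin{proof}
We have $\lambda^{<\varrho}=\lambda$ and $\lambda^\varrho=\lambda^+$. So the branches of the tree ${}^{<\varrho}\lambda$ give sets $D_\alpha\in[\lambda]^\varrho$, for $\alpha\in S$, with pairwise intersections smaller than $\varrho$. Inside each $D_\alpha$ choose sets $F(v,\alpha)$ of size $\varrho$, for $v\in L_\alpha$, again with pairwise intersections smaller than $\varrho$. Let
\[
A'=\prod_{s<t-1}\omega_s\times\{(u,v,\alpha):\alpha\in S,\ v\in L_\alpha,\ u\in F(v,\alpha)\}.
\]
This is a subset of a $(t+2)$-cube, in which $u,v,\alpha$ are the coordinates $t-1,t,t+1$.

By Remark \ref{count}, the section of $A'$ obtained by fixing $\alpha\in S$ and $v\in L_\alpha$ has no acceptable coloring. For fixed $\alpha$, these $\varrho^+$ sections lie in $\prod_{s<t-1}\omega_s\times D_\alpha$, which has size $\varrho$. So the section obtained by fixing only $\alpha$ has no acceptable coloring either.

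An acceptable coloring of $A'$ would thus give color $t+1$ to some point $x^\alpha$ with last coordinate $\alpha$, for each $\alpha\in S$. But $x^\alpha_t<\alpha$, and there are only $\lambda$ possibilities for $x^\alpha\res t$. By Fodor's lemma, stationarily many of these points would be $E_{t+1}$-equivalent. Hence $A'$ has no acceptable coloring. Since $|A'|=\lambda^+$, Remark \ref{count} shows that the $n$-grid
\[
A=A'\times\prod_{t+1<s<n}\lambda^{+(s-t)}
\]
has none.

Consider a box in $A$. If $|B_{t+1}|\geq2$, then both $B_t$ and $B_{t-1}$ are smaller than $\varrho$. If $|B_{t+1}|=1$, then either $|B_t|=1$ or $|B_{t-1}|<\varrho$. Counting also the $B_s$ with $s<t-1$, at least $t+1$ sides are smaller than $\varrho$.
\end{proof}

We can now state the classification.

\begin{theorem}\label{main}
Let $K=\kappa_0\times\cdots\times\kappa_{n-1}$, where $1\leq\kappa_0\leq\cdots\leq\kappa_{n-1}$, and consider the conditions:
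\begin{itemize}
\item[$a)$] $\kappa_{n-1}\leq\aleph_{n-1}$, and $\kappa_t$ is finite for all $t<n-1$;
\item[$b)$] $\kappa_{n-1}\leq\aleph_{n-1}$, and $\kappa_t^+<\aleph_t$ for all $t<n-1$;
\item[$c)$] $\kappa_{n-1}\leq\aleph_{n-1}$, and $\kappa_t<\aleph_t$ for all $t<n-1$.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[$1)$] In ZFC, every $K$ satisfying $a)$ is obligatory, and every obligatory $K$ satisfies $c)$.
\item[$2)$] Under GCH and AP, in particular if $V=L$, the obligatory $n$-cubes are exactly those satisfying $c)$.
\item[$3)$] If ZFC is consistent, then it is consistent that the obligatory $n$-cubes are exactly those satisfying $a)$.
\item[$4)$] Under GCH, every $K$ satisfying $b)$ is obligatory. If $K$ satisfies $c)$ but not $b)$ then, relative to the consistency of GCH with a supercompact cardinal, it is consistent with GCH that $K$ is not obligatory.
\end{itemize}
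\end{theorem}

In the last statement, the infinite sides of $K$ are understood to be given by their indices in the sequence of alephs.

\begin{proof}
Part $1)$ is Theorem \ref{thin} together with Lemma \ref{upper}. Under GCH, condition $c)$ gives $2^{\kappa_t}\leq\aleph_t$ for $t<n-1$. So part $2)$ follows from Theorem \ref{char}, Theorem \ref{big} with (H3), and Lemma \ref{upper}. The first half of $4)$ follows in the same way, using (H2). Part $3)$ follows from $1)$ and Lemma \ref{baum}. Finally, if $c)$ holds and $b)$ fails, then $\kappa_t=\aleph_{t-1}$ for some $t$ with $1\leq t<n-1$. We then apply Lemma \ref{hjs} in the model of \cite{hjs2} for $\varrho=\aleph_{t-1}$.
\end{proof}

For instance, every $3$-grid with no acceptable coloring contains a copy of $l\times l\times\omega_2$, up to a permutation of coordinates. Whether it must contain $2\times\omega\times\omega$ is independent of ZFC, and even of GCH if a supercompact cardinal is consistent with GCH. The counterexamples under GCH are necessarily large. Towers have regular size, so (H1) shows that under GCH every $n$-grid of size at most $\aleph_\omega$ with no acceptable coloring embeds all the cubes satisfying $c)$, after one permutation of its relations.

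One can also ask which infinite $n$-grids other than cubes are obligatory. For graphs of uncountable coloring number the corresponding problem was solved by Komj\'ath \cite{kom}. For $n\geq3$, Theorem \ref{thin} gives further examples and Theorem \ref{main} shows that the answer depends on the model, already for countable grids. We do not have a full description.

\end{document}
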